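\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short and complete classification of connectivity levels for 3-source, 3-terminal directed acyclic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three unicast sessions share a directed acyclic network with unit-capacity edges, and session $i$ has $k_i$ edge-disjoint paths. Huang and Ramamoorthy determined which connectivity levels $[k_1~k_2~k_3]$ guarantee unit rate for all three sessions, with the single exception of $[1~2~4]$. We give a short proof of their classification. The achievability part rests on one dimension count, one observation about the last edge that two sessions share, and time sharing over two time units. It needs no graph transformation, minimality argument or enumeration of topologies. With one further argument, the same tools show that $[1~2~4]$ is feasible. Hence, for $1\le k_1\le k_2\le k_3$, unit rate is guaranteed if and only if $k_2\ge 2$ and $k_2+k_3\ge 6$.
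\end{abstract}

\section{Introduction}
In a multiple unicast network, each terminal wants the message of one source and sees the other messages as interference. For multicast, minimum cuts determine what network coding can achieve \cite{rm}. No such description is known for multiple unicast, where even linear codes can be insufficient \cite{dfz}. It is therefore useful to know when the minimum cuts of the individual sessions are large enough to guarantee a solution.

Huang and Ramamoorthy \cite{hr} studied this question for three unit-rate sessions in a directed acyclic network with unit-capacity edges. Let $k_i$ be the maximum flow of session $i$. Their classification states that, up to a permutation of the sessions,
\begin{enumerate}
\item[(A)] if $[k_1~k_2~k_3]$ is componentwise at least $[1~3~3]$, $[2~2~4]$ or $[1~2~5]$, then every network has a linear solution over at most two time units;
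\item[(B)] if it equals $[1~1~k]$, or is componentwise at most $[2~2~3]$, then some network has no solution, linear or otherwise.
\end{enumerate}
The only vector not covered is $[1~2~4]$.

\smallskip
\noindent\underline{\it Main Contributions}
\begin{itemize}
\item We give a short, self-contained proof of (A) and (B). All three levels in (A) follow in a few lines from Lemmas~\ref{lem:generic} and~\ref{lem:add}.
\item We show that $[1~2~4]$ is feasible, which completes the classification. The proof of (A) and (B) does not use this result.
\end{itemize}

Section~\ref{sec:background} reviews earlier work and Section~\ref{sec:pre} fixes the model. Section~\ref{sec:infeas} proves (B). Section~\ref{sec:feas} proves (A) and then treats $[1~2~4]$. Section~\ref{sec:con} closes with open questions.

\section{Background and Related Work}
\label{sec:background}
We use the transfer matrices of Koetter and M\'edard \cite{rm}, and we code only along a fixed system of paths, as Jaggi et al. \cite{jaggi} do for multicast.

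For two sessions, feasibility at unit rate is characterized in \cite{wang,shenvi}, while general rates are as hard as the full multiple unicast problem \cite{kamath}. Achievable regions appear in \cite{feder,hr2,xu}. In the basic region of Erez and Feder \cite{feder}, each symbol of one session costs the other session two symbols. Lemma~\ref{lem:two} below improves this count by one symbol. Xu et al. \cite{xu} determine the capacity region of the two-user linear deterministic interference channel. The count in Lemma~\ref{lem:add} is a boundary point of their region in different notation. We prove it directly and claim no novelty for it. For three sessions, \cite{meng,han} study interference alignment, which in general needs long time extensions and further conditions on the network.

The closest work is \cite{hr}, together with its precursor \cite{hrnote}, which settled $[1~3~3]$. The achievability proof in \cite{hr} passes to a minimal graph whose internal nodes have degree at most three, and analyzes the segments on which paths overlap. For $[1~2~5]$, it lists the possible shapes of a minimal subgraph. Random coding fails on two of them, which are handled by modifying the graph and making part of the code deterministic. We know of no later simplification, and of no earlier resolution of $[1~2~4]$.

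Several ideas below come from \cite{hr}: random coding followed by precoding, the reduction of $[1~3~3]$ and $[2~2~4]$ to two-session problems, and the observation that the last overlap of two sessions is seen by both terminals. The network in Lemma~\ref{lem:223} is essentially the one from \cite{feder} whose infeasibility was proved in \cite{hrnote,hr}.

The simplification has two sources. First, we turn the observation about the last overlap into a single matrix statement, $M_{ij}M_{jj}^{-1}M_{ji}\ne0$, which holds for any number of paths and any pattern of overlaps. Second, the difficult shapes for $[1~2~5]$ occur only when the paths of the first two sessions are disjoint, and in that situation time sharing already suffices. Our code then takes two time units, as (A) permits, whereas the code of \cite{hr} for this level is scalar.

\section{Preliminaries}
\label{sec:pre}
Let $G=(V,E)$ be a directed acyclic graph, with parallel edges allowed. In each time unit, an edge carries one symbol of $\F=GF(q)$, where $q$ may be chosen large. Session $i$ has a source $s_i$ and a terminal $t_i$, and the messages are independent and uniform. We assume that sources and terminals are distinct nodes, that no edge enters a source, and that no edge leaves a terminal. This can be arranged by attaching new nodes through sufficiently many parallel edges. We fix a topological order of the edges, to which the word ``last'' refers. Two paths \emph{meet} if they have a common edge.

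\begin{definition}
{\it Connectivity level.} An instance has level $[k_1~k_2~k_3]$ if the largest number of edge-disjoint $s_i-t_i$ paths is $k_i\ge1$ for each $i$.
\end{definition}

A scalar linear code has \emph{rates} $(R_1,R_2,R_3)$ if, in one time unit, it delivers $R_i$ message symbols from $s_i$ to $t_i$ for each $i$. An instance is \emph{feasible} if, for some $T$, a linear code delivers $T$ symbols of every session in $T$ time units. All our codes have $T\le2$.

For the negative results we allow arbitrary codes. An instance is \emph{unsolvable} if no sequence of codes delivers $n$ symbols of every session in $n$ time units with error probability tending to zero as $n\to\infty$. Entropies are taken to base $q$.

\section{Network Coding for Three Unicast Sessions -- Infeasible Instances}
\label{sec:infeas}

\begin{lemma}
\label{lem:11k}
For every $k\ge1$, some instance of level $[1~1~k]$ is unsolvable.
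\end{lemma}
\begin{IEEEproof}
Take the edges $(s_1,u)$, $(s_2,u)$, $(u,v)$, $(v,t_1)$, $(v,t_2)$, and $k$ parallel edges $(s_3,t_3)$. The first two messages have joint entropy $2n$ and must be recovered from the $n$ symbols on $(u,v)$. This contradicts Fano's inequality.
\end{IEEEproof}

\begin{lemma}
\label{lem:223}
For every level that is componentwise at most $[2~2~3]$, some instance is unsolvable.
\end{lemma}
\begin{IEEEproof}
Feeding $s_i$ from a new source through fewer parallel edges lowers $k_i$ and keeps an instance unsolvable. So it suffices to treat $[2~2~3]$. Take the directed path $u_1v_1u_2v_2u_3v_3u_4v_4$ and add edges
\begin{itemize}
\item from each of $s_1,s_2$ to each of $u_1,u_3$;
\item from each of $v_2,v_4$ to each of $t_1,t_2$;
\item from $s_3$ to each of $u_1,u_2,u_4$;
\item from each of $v_1,v_3,v_4$ to $t_3$.
\end{itemize}
For $i=1,2$, session $i$ has the paths $s_iu_1v_1u_2v_2t_i$ and $s_iu_3v_3u_4v_4t_i$. Session 3 has the paths $s_3u_1v_1t_3$, $s_3u_2v_2u_3v_3t_3$ and $s_3u_4v_4t_3$. These use all edges leaving the sources, so the level is $[2~2~3]$.

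Suppose that codes with vanishing error exist. Let $X$ be the pair of messages of sessions 1 and 2, let $W$ be the message of session 3, and let $Y_j$ be the $n$ symbols on $(u_j,v_j)$. Then $Y_2$ is a function of $(Y_1,W)$, $Y_3$ is a function of $(Y_2,X)$, and $Y_4$ is a function of $(Y_3,W)$. By Fano's inequality, $H(X|Y_2,Y_4)$ and $H(W|Y_1,Y_3,Y_4)$ are $o(n)$. Since $X$ and $W$ are independent,
\begin{align*}
H(Y_4|Y_3)&=I(W;Y_4|Y_3)\le I(W;X,Y_2,Y_4)\\
&=I(W;Y_2,Y_4|X)\le H(Y_2,Y_4|X)\\
&=H(Y_2,Y_4)-2n+H(X|Y_2,Y_4)\le o(n).
\end{align*}
On the other hand, from $(Y_1,Y_3,Y_4)$ one can decode $W$, then compute $Y_2$, and then decode $X$. Hence
\[
3n\le H(Y_1,Y_3,Y_4)+o(n)\le 2n+H(Y_4|Y_3)+o(n).
\]
The two bounds contradict each other for large $n$.
\end{IEEEproof}

\section{Network Coding for Three Unicast Sessions -- Feasible Instances}
\label{sec:feas}
For each session $i$, fix a family $\cP_i=\{P_{i1},\dots,P_{ik_i}\}$ of edge-disjoint $s_i-t_i$ paths. Any further paths are ignored.

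\begin{definition}
{\it Overlap.} Sessions $i\ne j$ \emph{overlap} if a path of $\cP_i$ meets a path of $\cP_j$. An edge that lies on chosen paths of two or more sessions is an \emph{overlap edge}.
\end{definition}

We use the following code. Source $s_i$ places the entries of a vector $x_i\in\F^{k_i}$ on the first edges of its paths. Any other edge that lies on exactly one chosen path repeats the symbol of its predecessor on that path. An overlap edge $e$ carries
\[
Y_e=\sum_{P\ni e}c_{e,P}\,Y_{e^-(P)},
\]
where $P$ runs over the chosen paths through $e$, and $e^-(P)$ precedes $e$ on $P$. All remaining edges are idle. On the last edges of its paths, $t_i$ receives
\[
y_i=\sum_j M_{ij}x_j,
\]
where the entries of the $k_i\times k_j$ matrix $M_{ij}$ are polynomials in the coefficients $c_{e,P}$.

\begin{definition}
{\it Generic coefficients.} A choice of coefficients is \emph{generic} if every $M_{ii}$ is invertible and
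\begin{equation}
\label{eq:overlap}
M_{ij}M_{jj}^{-1}M_{ji}\neq0
\end{equation}
whenever sessions $i$ and $j$ overlap.
\end{definition}

\begin{lemma}
\label{lem:generic}
Generic coefficients exist when $q$ is large enough.
\end{lemma}
\begin{IEEEproof}
Each requirement asks that a polynomial not vanish, namely $\det M_{ii}$ or some entry of $M_{ij}\adj(M_{jj})M_{ji}$. Over a large field, finitely many nonzero polynomials are simultaneously nonzero at some point. So it suffices to meet each requirement separately.

Setting the coefficients of session $i$ to $1$ and all others to $0$ gives $M_{ii}=I$.

For (\ref{eq:overlap}), set the coefficients of the third session, if there is one, to $0$. Set those of sessions $i$ and $j$ to $1$, except on the edges common to both. The remaining coefficients can still be chosen to give $M_{ii}=I$, or to give $M_{jj}=I$. Hence they can be chosen to make both matrices invertible. Let $e$ be the last edge common to the two sessions, and suppose it lies on $P_{ia}$ and $P_{jb}$. After $e$, both paths just repeat its symbol, so
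\[
\text{row $a$ of }[M_{ii}~~M_{ij}]=\text{row $b$ of }[M_{ji}~~M_{jj}].
\]
Thus row $a$ of $M_{ij}M_{jj}^{-1}$ is the $b$-th unit vector. Row $a$ of $M_{ij}M_{jj}^{-1}M_{ji}$ therefore equals row $b$ of $M_{ji}$. This is row $a$ of $M_{ii}$, which is nonzero.
\end{IEEEproof}

The second lemma adds one session to a working code. Fix coefficients for which $D=M_{jj}$ is invertible. Suppose that, while $s_j$ is silent, the other sessions deliver a total of $r$ symbols $X\in\F^r$ using linear encoders and decoders. By linearity, when $s_j$ sends $x_j=\theta$,
\begin{equation}
\label{eq:BCD}
\text{the decoders output } X+B\theta,\qquad y_j=CX+D\theta,
\end{equation}
for some $r\times k_j$ matrix $B$ and $k_j\times r$ matrix $C$.

\begin{lemma}
\label{lem:add}
Without disturbing the other sessions, session $j$ can be added at rate
\[
m=k_j-\rank B-\rank C+\rank(BD^{-1}C).
\]
In particular, $m\ge k_j-2r$, and $m\ge k_j-2r+1$ if $BD^{-1}C\ne0$.
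\end{lemma}
\begin{IEEEproof}
Let $K=\ker B$ and let $L$ be the column space of $D^{-1}C$. Applying the rank--nullity theorem to $B$ restricted to $L$ gives $\dim(K\cap L)=\rank C-\rank(BD^{-1}C)$. So a complement $S$ of $K\cap L$ in $K$ has dimension $m$. Source $s_j$ encodes its message linearly as $\theta\in S$. Since $B\theta=0$, the other decoders still output $X$. Terminal $t_j$ computes $D^{-1}y_j\in\theta+L$, which determines $\theta$ linearly because $S\cap L=\{0\}$.
\end{IEEEproof}

\subsection{Code Assignment for Connectivity Levels $[1~3~3]$ and $[2~2~4]$}

\begin{lemma}
\label{lem:two}
Two sessions with $r\ge1$ and $k\ge2r$ edge-disjoint paths, respectively, have a scalar linear code with rates $(r,\,k-2r+1)$.
\end{lemma}
\begin{IEEEproof}
If the sessions do not overlap, use routing. Otherwise take any generic coefficients. Let $s_1$ send $x_1=X$ and let $t_1$ output $M_{11}^{-1}y_1$. In (\ref{eq:BCD}), with $j=2$, we have
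\[
BD^{-1}C=M_{11}^{-1}M_{12}M_{22}^{-1}M_{21}\ne0.
\]
Now apply Lemma~\ref{lem:add}.
\end{IEEEproof}

\begin{theorem}
\label{th:133}
Every instance of level at least $[1~3~3]$ or at least $[2~2~4]$ is feasible.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:two} in each of two time units. For $[1~3~3]$, use the rates $(1,2,0)$ and $(1,0,2)$. For $[2~2~4]$, use $(2,0,1)$ and $(0,2,1)$. In both cases each session delivers two symbols.
\end{IEEEproof}

\subsection{Code Assignment for Connectivity Level $[1~2~5]$}

\begin{theorem}
\label{th:125}
Every instance of level at least $[1~2~5]$ is feasible.
\end{theorem}
\begin{IEEEproof}
If sessions 1 and 2 do not overlap, routing gives the rates $(1,2,0)$ in one time unit. Lemma~\ref{lem:two}, applied to session 1 and three paths of session 3, gives $(1,0,2)$ in a second time unit.

If they overlap, take generic coefficients for all three sessions. With $s_3$ silent, the proof of Lemma~\ref{lem:two} serves sessions 1 and 2 at rates $(1,1)$ using these coefficients. Lemma~\ref{lem:add}, with $r=2$, then adds session 3 at rate at least $5-4=1$.
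\end{IEEEproof}

This completes the proof of (A) and (B).

\subsection{Code Assignment for Connectivity Level $[1~2~4]$}
With four paths for session 3, the count in Theorem~\ref{th:125} falls short by one. We recover the missing symbol from the term $\rank(BD^{-1}C)$.

\begin{theorem}
\label{th:124}
Every instance of level at least $[1~2~4]$ is feasible.
\end{theorem}
\begin{IEEEproof}
Fix $\cP_2$ and $\cP_3$, and write $P=P_{11}$. If some $s_1-t_1$ path meets a path of $\cP_3$, choose $P$ to be such a path. If sessions 1 and 2 do not overlap, the first paragraph of the proof of Theorem~\ref{th:125} applies unchanged. So assume that they overlap.

For any generic coefficients, sessions 1 and 2 are served as before. The sources send $x_1=X_1$ and $x_2=\xi X_2$, and the terminals output $M_{11}^{-1}y_1$ and $u^Ty_2$, for suitable $\xi,u\in\F^2$. In (\ref{eq:BCD}), with $j=3$, we have $D=M_{33}$ and
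\[
B=\begin{bmatrix}M_{11}^{-1}M_{13}\\ u^TM_{23}\end{bmatrix},\qquad C=[M_{31}~~M_{32}\xi].
\]
By Lemma~\ref{lem:add}, session 3 can be added at rate at least one unless
\begin{equation}
\label{eq:bad}
M_{13}\ne0\quad\text{and}\quad BD^{-1}C=0.
\end{equation}

\smallskip
\noindent\underline{\it Case 1:} {\it Sessions 1 and 3 overlap.}
The top left entry of $BD^{-1}C$ is $M_{11}^{-1}M_{13}M_{33}^{-1}M_{31}$, which is nonzero by (\ref{eq:overlap}). So (\ref{eq:bad}) fails.

\smallskip
\noindent\underline{\it Case 2:} {\it Sessions 1 and 3 do not overlap, and some $s_2-t_2$ path of $G$ does not meet $P$.}
Route $X_1$ along $P$. In the rest of the graph, session 2 has one path and session 3 has four, so Lemma~\ref{lem:two} serves both.

\smallskip
\noindent\underline{\it Case 3:} {\it Sessions 1 and 3 do not overlap, and every $s_2-t_2$ path of $G$ meets $P$.}
By the choice of $P$, no $s_1-t_1$ path meets a path of $\cP_3$. Split each of $P_{21},P_{22}$ into a \emph{prefix}, a \emph{middle} and a \emph{suffix}, where the middle runs from its first to its last edge on $P$, inclusive. Every edge of a middle lies on an $s_1-t_1$ path, so no path of $\cP_3$ meets a middle.

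Call a path of $\cP_3$ \emph{early} if it meets a prefix, and \emph{late} otherwise. An early path meets no suffix. Indeed, suppose that it contains a prefix edge $f$ and a suffix edge $g$. If $f$ comes first, then the prefix, the early path and the suffix combine into an $s_2-t_2$ path that avoids $P$. If $g$ comes first, then $g$ lies on an $s_1-t_1$ path, because $g$ is reachable from $s_1$ and $t_1$ is reachable from $f$. Both are excluded.

The chosen edges therefore fall into three disjoint groups:
\begin{itemize}
\item $E_1$, the prefixes and the early paths;
\item $E_2$, the middles and $P$;
\item $E_3$, the suffixes and the late paths.
\end{itemize}
Symbols pass between groups only along $P_{21}$ and $P_{22}$, from $E_1$ to $E_2$ and from $E_2$ to $E_3$. In particular, late inputs do not affect early outputs. So $D$ is block triangular, and its block $D'$ from late inputs to late outputs is invertible.

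Let $z_1,z_2$ be the symbols on the last edges of the two prefixes. The inputs of $E_2$ are $x_1,z_1,z_2$, so
\begin{equation}
\label{eq:y1}
y_1=M_{11}x_1+\beta_1z_1+\beta_2z_2
\end{equation}
for some polynomials $\beta_1,\beta_2$ in the coefficients. Each $\beta_a$ is a nonzero polynomial: it equals $1$ when the first edge of the middle of $P_{2a}$ repeats $z_a$ and all later edges of $P$ repeat their predecessors on $P$. As in Lemma~\ref{lem:generic}, we choose generic coefficients that also satisfy $\beta_1\beta_2\ne0$.

Suppose that (\ref{eq:bad}) holds. Since $M_{13}\ne0$, an early path exists. Send $X=[0~1]^T$ and $\theta=-D^{-1}CX$. Then $y_3=0$ and $B\theta=0$, so $t_1$ outputs $0$ and $t_2$ outputs $1$.

The last overlap edge in $E_1$ lies on a prefix and on an early path, and both repeat its symbol to their ends. So one of $z_1,z_2$ is an entry of $y_3$, and is zero. Since $x_1=y_1=0$, equation (\ref{eq:y1}) shows that the other is zero too. Hence $E_2$ carries only zeros. The late entries of $y_3$ are then $D'\theta'$, where $\theta'$ consists of the late entries of $\theta$, and so $\theta'=0$. Thus $E_3$ also carries only zeros, and $y_2=0$. This is impossible, because $t_2$ outputs $1$. So (\ref{eq:bad}) fails.
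\end{IEEEproof}

\begin{corollary}
Let $1\le k_1\le k_2\le k_3$. If $k_2\ge2$ and $k_2+k_3\ge6$, then every instance of level $[k_1~k_2~k_3]$ has a linear solution over at most two time units. Otherwise, some instance of that level is unsolvable.
\end{corollary}
\begin{IEEEproof}
If $k_2\ge3$, use Theorem~\ref{th:133}. If $k_2=2$, use Theorem~\ref{th:124} when $k_3\ge4$ and Lemma~\ref{lem:223} when $k_3\le3$. If $k_2=1$, use Lemma~\ref{lem:11k}.
\end{IEEEproof}

\section{Conclusions and Future Work}
\label{sec:con}
The minimal connectivity levels that guarantee unit rate for three sessions are $[1~3~3]$ and $[1~2~4]$, up to permutation. Every code above is obtained by adding one session at a time through Lemma~\ref{lem:add}, possibly combined with routing and time sharing. Two questions remain. We do not know whether one time unit always suffices at level $[1~2~4]$. It is also natural to ask for the minimal levels for four or more sessions, where the main task would be to keep the transfer matrix of each new session invertible while the earlier sessions remain decodable.

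\end{document}
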